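\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prte}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{defi}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\crit}{\mathrm{Crit}}
\newcommand{\var}{\mathrm{Var}}

\title{A short proof of the oracle inequality\\ for model selection on a Gaussian design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider penalized least squares model selection in a linear regression with Gaussian covariates, when neither their covariance nor the noise variance is known. Verzelen proved a non-asymptotic oracle inequality for this problem, valid for general collections of models and for every covariance. We give a short and self-contained proof. It conditions on the design and applies the Cauchy--Schwarz inequality once. Its probabilistic inputs are the Laplace transform and the moments of the $\chi^2$ distribution, and no exceptional event is introduced. The argument also removes the remainder term that depends on the signal, and it finds the exact range of the tuning constants for which the inequality holds.
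\end{abstract}

\noindent{\bf Key-words:} model selection, linear regression, oracle inequalities, Gaussian design, unknown variance.

\section{Introduction}

\subsection{Regression model}

Let $X$ be a centered Gaussian row vector of size $p$ with non-singular covariance $\Sigma$, and let
\begin{equation}\label{model}
Y=X\theta+\epsilon\ ,
\end{equation}
where $\epsilon\sim\mathcal N(0,\sigma^2)$ is independent of $X$. None of $\theta\in\mathbb R^p$, $\Sigma$ and $\sigma^2>0$ is known. The data are $n$ independent copies of $(Y,X)$, stored in a vector $\bY$ and an $n\times p$ matrix $\bX$, so that $\bY=\bX\theta+\be$. The number $p$ may be much larger than $n$. An estimator is judged by the integrated loss
\[
l(\theta',\theta):=\E\big[(X\theta'-X\theta)^2\big]=(\theta'-\theta)^*\Sigma(\theta'-\theta)\ .
\]
This setting arises in Gaussian graphical models, where each variable is regressed on the others.

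\subsection{General oracle inequalities}

A model $m$ is a subset of $\{1,\ldots,p\}$. We write $d_m$ for its size, $S_m$ for the space of vectors supported by $m$, and $\theta_m$ for the minimizer of $l(\cdot,\theta)$ over $S_m$. Given a collection $\M$ of models and a penalty $\pen$, Verzelen \cite{V10} studies the penalized least squares estimator $\widetilde\theta$ recalled in Section \ref{sec:procedure}. He compares its risk with the smallest of the quantities
\[
R(m):=l(\theta_m,\theta)+\frac{n-d_m}{n}\,\pen(m)\big[\sigma^2+l(\theta_m,\theta)\big]\ .
\]
Let $e^{dH(d)}$ be the number of models of size $d$ in $\M$. The main result of \cite{V10}, Theorem 3.4 there, assumes that every $m\in\M$ satisfies
\[
\frac{d_m}{n-d_m}\Big(1+\sqrt{2H(d_m)}\Big)^2\le\eta\qquad\text{and}\qquad
\pen(m)\ge K\frac{d_m}{n-d_m}\Big(1+\sqrt{2H(d_m)}\Big)^2 ,
\]
where $K>1$ and $\eta$ is below a threshold $\eta(K)$, given in \eqref{etaK}. Its conclusion is that, for $n\ge n_0(K)$,
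\begin{equation}\label{original}
\E\big[l(\widetilde\theta,\theta)\big]\le L(K,\eta)\inf_{m\in\M}R(m)+L_1(K,\eta)\frac{\sigma^2}{n}+L_2(K,\eta)\,n^{5/2}\,\var(Y)\,e^{-nL_3(K,\eta)}\ .
\end{equation}

The proof in \cite{V10} expands the integrated loss directly. It controls several $\chi^2$ variables and an inverse Wishart matrix simultaneously on an event of large probability. On the complementary event it needs high moments of the loss, which are derived from a Khintchine--Kahane inequality for Gaussian chaos and from von Rosen's recursion for inverse Wishart moments.

Let us review the closest related results. For a fixed design, penalties that reflect the complexity of $\M$ were analyzed by Birg\'e and Massart \cite{BM01} when $\sigma^2$ is known, and by Baraud, Giraud and Huet \cite{BGH09} when it is not. For a random design, Baraud \cite{B02} and Giraud \cite{G08} compare the empirical and integrated norms on an event of large probability, and they truncate the estimator to deal with the complementary event. Giraud, Huet and Verzelen \cite{GHV12} treat an untruncated estimator of a graph, with the penalty of \cite{G08}. Their bound has a remainder similar to the last term of \eqref{original}. In \cite{V12}, Verzelen studies a logarithmic criterion for complete variable selection. These results concern other estimators or other penalties, and they do not contain \eqref{original}.

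\subsection{Contribution and sources of the argument}

We prove \eqref{original} without splitting the probability space. The integrated loss is at most a random factor $\Lambda$ times the empirical loss. This factor depends on the design only, so it comes out of the conditional expectation given $\bX$, and it is enough to bound its second moment. The whole proof consists of three short lemmas, proved in Section \ref{sec:main}. It uses no concentration theorem, no deviation bound for random matrices and no higher moment of the loss. It gives \eqref{original} with $L_2=0$ as soon as $K\eta>e^\eta-1$, and we show that this condition is necessary.

Several ingredients are borrowed. Lemma \ref{lem:fixed} is a variant, with cruder constants, of Theorem 2 in \cite{BGH09}. Passing to the integrated loss through a restricted eigenvalue is the approach of \cite{B02,G08}. The random test vector in Lemma \ref{lem:design} comes from Sankar, Spielman and Teng \cite[Theorem 3.3]{SST06}. For a single model, negative moments of order proportional to $n$ of the smallest eigenvalue were bounded by Mourtada \cite{M22}, for more general designs. Moments of that order also serve in \cite{V10} to absorb the size of $\M$ on the exceptional event. What we add is the use of such moments on the whole probability space, together with a calculation (Lemma \ref{lem:delta}) that reaches the exact threshold.

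\subsection{Organization of the paper and some notations}

Section \ref{sec:procedure} recalls the estimator and outlines the argument. The oracle inequalities are stated in Section \ref{sec:oracle} and the lower bound in Section \ref{sec:lower}. A brief discussion follows in Section \ref{sec:discussion}. All proofs are in Section \ref{sec:proofs}.

We write $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_n^2:=\|\cdot\|^2/n$. The transpose of $A$ is $A^*$, its largest eigenvalue is $\varphi_{\max}(A)$, and $x_+:=x\vee0$. The cardinality of $\M$ is $|\M|$. A symbol $L(\cdot)$ denotes a positive constant that depends only on its arguments and may change at each occurrence. Statements of \cite{V10} are quoted from its arXiv version.

\section{Estimation procedure}\label{sec:procedure}

Let $\M$ be a non-empty collection of models of size less than $n$, and let $\pen:\M\to[0,\infty)$.

\medskip
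\noindent\fbox{\begin{minipage}{0.95\textwidth}
\begin{enumerate}
\item For $m\in\M$, let $\widehat\theta_m$ minimize $\|\bY-\bX\theta'\|_n^2$ over $\theta'\in S_m$.
\item Let $\widehat m$ minimize $\crit(m):=\|\bY-\bX\widehat\theta_m\|_n^2\,[1+\pen(m)]$ over $\M$.
\item Return $\widetilde\theta:=\widehat\theta_{\widehat m}$.
\end{enumerate}
\end{minipage}}
\medskip

Our analysis starts from the remark that the error $\widehat\theta_m-\theta$ lies in the deterministic space
\[
W_m:=S_m+\mathbb R\theta\ ,\qquad \dim W_m\le d_m+1\ .
\]
Given $\bX$, the noise can therefore favor the model $m$ only through its projection on $\bX W_m$. The penalty has to dominate this projection, and here the precise value of $K$ matters. The design, for its part, only has to be well conditioned on the spaces $W_m$, and here any constant will do. Keeping these two questions apart is what shortens the proof.

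\section{Oracle inequalities}\label{sec:oracle}

\subsection{A general model selection theorem}

\begin{defi}
Non-negative weights $(h_m)_{m\in\M}$ are \emph{admissible} if
\begin{equation}\label{kraft}
\sum_{m\in\M:\ d_m=d}e^{-d\,h_m}\le1\qquad\text{for every }d\ge1\ .
\end{equation}
Given such weights, we set $y_m:=\frac{d_m}{n-d_m}\big(1+\sqrt{2h_m}\big)^2$. In particular $y_\emptyset=0$.
\end{defi}

The weights $h_m=H(d_m)$ are admissible. So are the weights $h_m=-\log(\pi(m))/d_m$, for any positive prior probability $\pi$ on $\M$.

\medskip
\noindent$(\mathbb H^*_{K,\eta})$: The numbers $K>1$ and $\eta>0$ satisfy $K\eta>e^\eta-1$, the weights are admissible, and $y_m\le\eta$ for every $m\in\M$.

\begin{thrm}\label{thm:main}
Suppose that $(\mathbb H^*_{K,\eta})$ holds, that $n\ge6(1+\eta)$, and that $\pen(m)\ge Ky_m$ for every $m\in\M$. Then
\begin{equation}\label{oracle}
\E\big[l(\widetilde\theta,\theta)\big]\le L(K,\eta)\left[\inf_{m\in\M}R(m)+\frac{\sigma^2}{n}\right] .
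\end{equation}
\end{thrm}

\noindent{\bf Comments:}
\begin{itemize}
\item Theorem \ref{thm:main} contains Theorem 3.4 of \cite{V10}. The threshold in that theorem is
\begin{equation}\label{etaK}
\eta(K)=(1-2b)_+^2\vee\frac{(1-b)^2}{4}\ ,\qquad b:=\Big(\frac{3}{K+2}\Big)^{1/6}.
\end{equation}
Since $1>b\ge 3/(K+2)\ge1/K$, any $\eta<\eta(K)$ satisfies $\eta<1-b\le1-1/K$. As $e^{-\eta}>1-\eta$, we get $K\eta>\eta/(1-\eta)>e^\eta-1$. Taking $h_m=H(d_m)$ then gives \eqref{original}, with $n_0(K)=12$ and without its last term.

\item The formula printed in \cite{V10} omits the positive part in \eqref{etaK}, and has $3/K+2$ for $3/(K+2)$ in its second term. These are misprints. Expression \eqref{etaK} is the one used in the proof given there, and it increases with $K$, as \cite{V10} says it should. Without the positive part the statement would be false: see Section \ref{sec:lower}.

\item With the weights associated with a prior, Theorem \ref{thm:main} also contains Proposition 3.5 of \cite{V10}.

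\item The constant in \eqref{oracle} does not depend on $n$, $p$, $\Sigma$, $\theta$ or $\sigma^2$. Any value of $\eta$ is allowed, provided that $K$ is large enough.
\end{itemize}

\subsection{Application to complete variable selection}

Let $\M_p^d$ consist of all models of size at most $d\le p$. The weights $h_m=\log(ep/d_m)$ are admissible, because $\binom pk\le(ep/k)^k$. Take $\pen(m)=Ky_m$ and assume the hypotheses of Theorem \ref{thm:main}. If $\theta$ has at most $k$ non-zero components, with $1\le k\le d$, then choosing a model of size $k$ that contains its support gives
\[
\E\big[l(\widetilde\theta,\theta)\big]\le L(K,\eta)\,\sigma^2\,\frac kn\log\Big(\frac{ep}{k}\Big)\ .
\]
In \cite[Section 4.2]{V10}, the last term of \eqref{original} leads to a restriction on the magnitude of $\theta$. No such restriction is needed here.

\subsection{A small number of models}

Theorem 3.1 of \cite{V10} covers collections of polynomial size, whose models may have a size close to $n$. It follows from the same argument. Its assumptions are as follows.

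\medskip
\noindent$(\mathbb H_{Pol})$: For some $\alpha>0$ and $\beta\ge0$, $\M$ has at most $\alpha d^\beta$ models of each size $d\ge1$.

\smallskip
\noindent$(\mathbb H_{\eta})$: For some $\eta\in(0,1)$, we have $n\ge6/(1-\eta)$ and $d_m\le\eta n$ for every $m\in\M$.

\begin{thrm}\label{thm:small}
Suppose that $(\mathbb H_{Pol})$ and $(\mathbb H_\eta)$ hold, and that $\pen(m)\ge Kd_m/(n-d_m)$ on $\M$ for some $K>1$. Then, for some $n_1$ depending only on $\alpha$ and $\beta$,
\[
\E\big[l(\widetilde\theta,\theta)\big]\le L(K,\eta)\inf_{m\in\M}R(m)+L(K,\eta,\alpha,\beta)\left[\frac{\sigma^2}{n}+\var(Y)\mathbf 1_{n<n_1}\right] .
\]
\end{thrm}

Since $\mathbf 1_{n<n_1}\le e^{n_1}e^{-n}$, this implies Theorem 3.1 of \cite{V10}.

\section{A lower bound}\label{sec:lower}

The next result shows that the condition $K\eta>e^\eta-1$ cannot be weakened. It plays no role in the proofs of the theorems.

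\begin{prte}\label{prop:lower}
Let $K>1$, $\eta>0$ and $\delta\ge0$ satisfy $1+K\eta<(1+\delta)e^\eta$. For large $n$, let $p$ be the largest integer such that $(1+\sqrt{2\log p})^2\le\eta(n-1)$. Take $\theta=0$, $\Sigma=I_p$, $\sigma^2=1$, $\M=\M_p^1$ and $h_{\{j\}}=H(1)=\log p$. Set $\pen(\emptyset)=\delta$ and $\pen(\{j\})=Ky_{\{j\}}$. Then $y_m\le\eta$ on $\M$ and $R(\emptyset)=\delta$, whereas
\[
\liminf_{n\to\infty}\E\big[l(\widetilde\theta,\theta)\big]\ge1-e^{-\eta}\ .
\]
\end{prte}

If $K\eta\le e^\eta-1$, the proposition applies to every $\delta>0$. Hence neither \eqref{oracle} nor \eqref{original} can hold, whatever the constants. Theorem \ref{thm:main} thus covers exactly the pairs $(K,\eta)$ for which \eqref{original} is true.

For instance, the inequality fails for $K=1.1$ and $\eta=1/2$. This pair would be allowed if the positive part were dropped from \eqref{etaK}, since $(1-2b)^2>0.97$ when $K=1.1$.

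Related exponential factors appear in the penalties of \cite[Proposition 4]{BGH09} and in the minimax risks of \cite{V12}.

\section{Discussion and concluding remarks}\label{sec:discussion}

The Gaussian distribution of the design is used only to bound the second moments of $\Lambda$ and of $\|\bX(\theta_m-\theta)\|_n^2$. The argument therefore applies to any design for which these two bounds are available.

We have not tried to optimize the constants, and ours are large. In particular, the method does not give a leading constant close to one, as in the asymptotic result \cite[Proposition 3.2]{V10}.

\section{Proofs}\label{sec:proofs}

\subsection{Some notations and probabilistic tools}

We use the following standard formulas for $\xi\sim\chi^2(r)$, $s<1$ and an integer $q\ge1$:
\begin{equation}\label{chi2}
\E\,e^{s\xi/2}=(1-s)^{-r/2},\qquad
\E\,\xi^q=\prod_{j=0}^{q-1}(r+2j),\qquad
\E\,\xi^{-q}=\prod_{j=1}^{q}\frac1{r-2j}\quad(r>2q)\ .
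\end{equation}
By \eqref{chi2}, every fixed $v\in\mathbb R^p$ satisfies
\begin{equation}\label{fourth}
\E\big[\|\bX v\|_n^4\big]^{1/2}=\sqrt{1+2/n}\;v^*\Sigma v\le2\,v^*\Sigma v\ .
\end{equation}

Let $\Lambda_m$ be the smallest non-negative number such that $v^*\Sigma v\le\Lambda_m\|\bX v\|_n^2$ for all $v\in W_m$, and set $\Lambda:=\max_{m\in\M}\Lambda_m$. This variable is a function of $\bX$ alone. Since $\widetilde\theta-\theta\in W_{\widehat m}$,
\begin{equation}\label{transfer}
l(\widetilde\theta,\theta)\le\Lambda\,\|\bX(\widetilde\theta-\theta)\|_n^2\ .
\end{equation}
Finally, we put $N:=n-\max_{m\in\M}d_m$ and, for $\rho\in[1/2,1)$,
\[
\Delta(\rho):=\sum_{m\in\M}\E\big[\big(U_m-\rho\,\pen(m)V_m\big)_+\big]\ ,
\]
where $U_m\sim\chi^2(d_m+1)$ and $V_m\sim\chi^2(n-d_m-1)$ are independent.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
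The first two lemmas hold for any collection with $N\ge6$ and any non-negative penalty.

\begin{lemma}\label{lem:fixed}
For every $\rho\in[1/2,1)$ and every $m\in\M$,
\[
\frac{1-\rho}{2}\,\E\Big[\|\bX(\widetilde\theta-\theta)\|_n^2\,\Big|\,\bX\Big]\le[1+\pen(m)]\,\|\bX(\theta_m-\theta)\|_n^2+\sigma^2\pen(m)+\frac{\sigma^2}{n}\Delta(\rho)\ .
\]
\end{lemma}

\begin{lemma}\label{lem:design}
We have $\displaystyle\E\big[\Lambda^2\big]^{1/2}\le\frac{4n}{N}\big(2^n|\M|\big)^{4/N}$.
\end{lemma}

Multiply the inequality of Lemma \ref{lem:fixed} by $\Lambda$ and take expectations. By \eqref{transfer}, the Cauchy--Schwarz inequality and \eqref{fourth}, every $m\in\M$ satisfies
\begin{equation}\label{master}
\E\big[l(\widetilde\theta,\theta)\big]\le\frac{4\,\E[\Lambda^2]^{1/2}}{1-\rho}\left[\frac nN\,R(m)+\frac{\sigma^2}{n}\Delta(\rho)\right] .
\end{equation}

Now assume the hypotheses of the theorem. The condition $y_m\le\eta$ gives $d_m\le\eta(n-d_m)$, so that $N\ge n/(1+\eta)\ge6$. It also gives $d_mh_m\le\eta n/2$. By \eqref{kraft}, there are at most $e^{\eta n/2}$ models of each size, whence $|\M|\le ne^{\eta n/2}\le(2e^{\eta/2})^n$. Lemma \ref{lem:design} then yields $\E[\Lambda^2]^{1/2}\le L(\eta)$.

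Since $\log(1+K\eta)>\eta$, we can fix $\rho\in[1/2,1)$, depending only on $K$ and $\eta$, such that
\begin{equation}\label{rho}
\rho^2\log(1+\rho K\eta)\ge\eta\ .
\end{equation}

\begin{lemma}\label{lem:delta}
Under the hypotheses of Theorem \ref{thm:main}, this choice of $\rho$ gives $\Delta(\rho)\le L(K,\eta)$.
\end{lemma}

Inserting these bounds in \eqref{master} and minimizing over $m$ proves \eqref{oracle}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
By homogeneity we may take $\sigma=1$. Fix the value of $\bX$. For each $m'\in\M$, let $P_{m'}$ be an orthogonal projector of rank $d_{m'}+1$ whose range contains $\bX W_{m'}$. This range contains $e_{m'}:=\bX(\widehat\theta_{m'}-\theta)$. Set
\[
U_{m'}:=\|P_{m'}\be\|^2,\qquad V_{m'}:=\|\be-P_{m'}\be\|^2,\qquad T_{m'}:=\|P_{m'}\be-e_{m'}\|^2 .
\]
The pair $(U_{m'},V_{m'})$ has the distribution that appears in $\Delta(\rho)$. By Pythagoras' theorem, $\|\be\|^2=U_{m'}+V_{m'}$ and $\|\bY-\bX\widehat\theta_{m'}\|^2=\|\be-e_{m'}\|^2=V_{m'}+T_{m'}$. Hence
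\[
n\,\crit(m')-\|\be\|^2\ge T_{m'}-U_{m'}+\pen(m')V_{m'}\ .
\]
Since $\|e_{m'}\|^2\le2(U_{m'}+T_{m'})$ and $1-\rho\le\rho$, it follows that
\[
\frac{1-\rho}{2}\|e_{m'}\|^2\le(1-\rho)U_{m'}+\rho T_{m'}\le\rho\big[n\,\crit(m')-\|\be\|^2\big]+U_{m'}-\rho\,\pen(m')V_{m'}\ .
\]
Take $m'=\widehat m$ and use $\crit(\widehat m)\le\crit(m)\le[1+\pen(m)]\,\|\bY-\bX\theta_m\|_n^2$. This gives
\[
\frac{1-\rho}{2}\|e_{\widehat m}\|^2\le\rho\Big\{[1+\pen(m)]\,\|\be+\bX(\theta-\theta_m)\|^2-\|\be\|^2\Big\}+\sum_{m'\in\M}\big(U_{m'}-\rho\,\pen(m')V_{m'}\big)_+ .
\]
Integrate with respect to $\be$. The term in braces has mean $[1+\pen(m)]\|\bX(\theta-\theta_m)\|^2+n\,\pen(m)$, which is non-negative, and the sum has mean $\Delta(\rho)$. It remains to bound $\rho$ by one in front of the braces and to divide by $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:design}]
Let $q:=\lfloor N/3\rfloor$. Since $N\ge6$, we have $q\ge2$ and $q\ge N/4$. Fix $m$ and let $k:=\dim W_m$. If $k=0$ then $\Lambda_m=0$, so assume $k\ge1$. Let the columns of $B$ form a basis of $W_m$ with $B^*\Sigma B=I_k$. Then $G:=\bX B$ is an $n\times k$ matrix with independent standard Gaussian entries, and
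\[
\Lambda_m=n\,\varphi_{\max}(A)\ ,\qquad A:=(G^*G)^{-1}.
\]
Let $g\sim\mathcal N(0,I_k)$ be independent of $G$. We evaluate $g^*Ag$ in two ways.

First, $1/A_{11}$ is the squared distance from the first column of $G$ to the span of the other columns. It therefore follows the $\chi^2(r)$ distribution, with $r:=n-k+1\ge N\ge3q$. By rotation invariance, $\|g\|^2/(g^*Ag)$ has the same distribution conditionally on $g$. Thus $g^*Ag$ is the ratio of a $\chi^2(k)$ variable to an independent $\chi^2(r)$ variable.

Second, $g^*Ag\ge\varphi_{\max}(A)\langle g,v\rangle^2$, where $v$ is a unit leading eigenvector of $A$. Conditionally on $G$, the variable $\langle g,v\rangle^2$ follows the $\chi^2(1)$ distribution.

Comparing the $q$-th moments with \eqref{chi2}, and using $\frac{k+2j}{1+2j}\le\frac{k+j}{1+j}$ and $r-2q\ge q$, we obtain
\[
\E\big[\varphi_{\max}(A)^q\big]\le\prod_{j=0}^{q-1}\frac{k+2j}{1+2j}\ \prod_{j=1}^q\frac1{r-2j}\le\binom{k+q-1}{q}q^{-q}\le2^nq^{-q}\ .
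\]
The last step holds because $k+q-1\le n$. Consequently,
\[
\E\big[\Lambda^2\big]^{1/2}\le\Big(\sum_{m\in\M}\E\big[\Lambda_m^q\big]\Big)^{1/q}\le\frac nq\big(2^n|\M|\big)^{1/q}\le\frac{4n}{N}\big(2^n|\M|\big)^{4/N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:delta}]
The empty model contributes at most $1$ to $\Delta(\rho)$. Let $m$ have size $d\ge1$, and let $z\ge0$ and $u\in(0,1)$. From $x_+\le\frac2ue^{ux/2}$, the first formula in \eqref{chi2} and $-\log(1-u)\le u/(1-u)$, we get
\begin{equation}\label{laplace}
\E\big[(U_m-zV_m)_+\big]\le\frac2u\sqrt{\frac{1+z}{1-u}}\;e^{\psi}\ ,\qquad
\psi:=\frac{ud}{2(1-u)}-\frac{n-d}{2}\log(1+uz)\ .
\end{equation}
Write $a:=1+\sqrt{2h_m}$, so that $(n-d)y_m=da^2$. We choose
\[
z:=\rho Ky_m\le\rho\,\pen(m)\ ,\qquad u:=\rho^2\Big(1-\frac\rho a\Big)\ .
\]
Then $z\le K\eta$ and $\rho^2(1-\rho)\le u\le\rho^2$. Hence the factor in front of $e^\psi$ is at most $L(K,\eta)$.

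Since $uy_m\le\eta$, the concavity of the logarithm and \eqref{rho} give
\[
\log(1+uz)\ge\frac{uy_m}{\eta}\log(1+\rho K\eta)\ge\frac{uy_m}{\rho^2}\ .
\]
Moreover $1-u\ge\rho/a$. Therefore
\[
\psi\le\frac{ud}{2}\Big(\frac a\rho-\frac{a^2}{\rho^2}\Big)=-\frac d2(a-\rho)^2\le-d\,h_m-\frac d2(1-\rho)^2\ .
\]
Summing over $m$ with the help of \eqref{kraft}, we conclude that
\[
\Delta(\rho)\le1+L(K,\eta)\sum_{d\ge1}e^{-d(1-\rho)^2/2}\le L(K,\eta)\ .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Here $N\ge(1-\eta)n\ge6$, so \eqref{master} applies. Fix $\rho\in[1/2,1)$ with $\rho K>1$. For a model of size $d\ge1$, use \eqref{laplace} with $z=\rho Kd/(n-d)$, which is at most $\bar z:=K\eta/(1-\eta)$. As $\log(1+x)\ge x/(1+x)$,
\[
\psi\le\frac{ud}{2}\left[\frac1{1-u}-\frac{\rho K}{1+u\bar z}\right] .
\]
The bracket tends to $1-\rho K<0$ as $u\to0$. A small enough $u=u(K,\eta)$ thus gives $\psi\le-cd$ with $c=c(K,\eta)>0$, and
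\[
\Delta(\rho)\le1+L(K,\eta)\sum_{d\ge1}\alpha d^\beta e^{-cd}\le L(K,\eta,\alpha,\beta)\ .
\]

We have $|\M|\le1+\alpha n^{1+\beta}$, which is at most $2^n$ for all $n\ge n_1(\alpha,\beta)$. For such $n$, Lemma \ref{lem:design} gives $\E[\Lambda^2]^{1/2}\le L(\eta)$, and \eqref{master} gives the result.

For $n<n_1$, Lemma \ref{lem:design} gives $\E[\Lambda^2]^{1/2}\le L(\alpha,\beta)$. Since $\bX\widetilde\theta$ is an orthogonal projection of $\bX\theta+\be$, we have $\|\bX(\widetilde\theta-\theta)\|^2\le\|\bX\theta\|^2+\|\be\|^2$. By \eqref{transfer} and \eqref{fourth}, the risk is then at most $2\,\E[\Lambda^2]^{1/2}\var(Y)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
The first two assertions hold by construction, and $(\log p)/n\to\eta/2$. Fix $t\in(e^{-\eta},1)$ such that $t(1+K\eta)<1+\delta$. By assumption, $t$ may be taken arbitrarily close to $e^{-\eta}$.

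Let $s_j$ be the squared sine of the angle between $\bY$ and the $j$-th column $\bX_j$ of $\bX$. The $s_j$ are independent and follow the Beta$\big(\frac{n-1}2,\frac12\big)$ distribution. For $n\ge3$, the Beta function satisfies $B\big(\frac{n-1}2,\frac12\big)\le B\big(1,\frac12\big)=2$. The density of $s_j$ is thus at least $\frac12s^{(n-3)/2}$, and $\mathbb P(s_j\le t)\ge t^{(n-1)/2}/(n-1)$. If $J$ minimizes $s_j$, then
\[
\mathbb P(s_J>t)\le\exp\left(-\frac{p\,t^{(n-1)/2}}{n-1}\right)\longrightarrow0\ ,
\]
because $\eta+\log t>0$. On the event $\{s_J\le t\}$, we have $\crit(\{J\})\le t(1+K\eta)\|\bY\|_n^2<\crit(\emptyset)$. Hence $\widehat m=\{J\}$ and
\[
l(\widetilde\theta,\theta)=(1-s_J)\frac{\|\bY\|^2}{\|\bX_J\|^2}\ge(1-t)\frac{\|\bY\|^2}{\|\bX_J\|^2}\ .
\]
The index $J$ depends only on $\bY$ and on the directions of the columns, and these are independent of the norms of the columns. So $\|\bX_J\|^2$ follows the $\chi^2(n)$ distribution, as does $\|\bY\|^2$, and their ratio tends to one in probability. It follows that $\liminf\E[l(\widetilde\theta,\theta)]\ge1-t$. Letting $t$ decrease to $e^{-\eta}$ completes the proof.
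\end{proof}

\end{document}
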